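# Gaussian determinants and mixed volumes of ellipsoids by a change of variables

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kabluchko and Zaporozhets expressed the mean volume of a parallelotope spanned by independent centered Gaussian vectors as a mixed volume of ellipsoids. We give a one-page proof that uses only calculus and the definition of mixed volume. A single computation covers square and rectangular matrices, and singular covariances as well.

## 1. Introduction

Let $B$ be the closed unit ball of $\mathbb R^d$. Let $\kappa_n$ be the volume of the $n$-dimensional unit ball, with $\kappa_0=1$, and put $(d)_k=d(d-1)\cdots(d-k+1)$. Mixed volumes of compact convex sets are defined as the symmetric coefficients in the expansion

$$
\operatorname{Vol}\Big(\sum_i\lambda_iK_i\Big)=\sum_{i_1,\dots,i_d}V(K_{i_1},\dots,K_{i_d})\,\lambda_{i_1}\cdots\lambda_{i_d},\qquad \lambda_i\ge0 .
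$$

Write $[\lambda]P$ for the coefficient of $\lambda_1\cdots\lambda_k$ in a polynomial $P(\lambda_1,\dots,\lambda_k)$. There are $(d)_k$ ways to place the indices $1,\dots,k$ in $d$ positions, so the definition gives

$$
(d)_k\,V(K_1,\dots,K_k,B,\dots,B)=[\lambda]\operatorname{Vol}(B+\lambda_1K_1+\dots+\lambda_kK_k). \tag{1}
$$

**Theorem.** *Let $1\le k\le d$, and let $\xi_1,\dots,\xi_k$ be independent centered Gaussian vectors in $\mathbb R^d$ with covariance matrices $\Sigma_1,\dots,\Sigma_k$. Let $M$ be the $k\times d$ matrix with rows $\xi_i$, and put $\mathcal E_i=\Sigma_i^{1/2}B$. Then*

$$
\mathbb E\sqrt{\det(MM^\top)}=\frac{(d)_k}{(2\pi)^{k/2}\kappa_{d-k}}\,V(\mathcal E_1,\dots,\mathcal E_k,B,\dots,B).
$$

For invertible $\Sigma_i$ we have $\mathcal E_i=\{x:x^\top\Sigma_i^{-1}x\le1\}$, and this is the main theorem of Kabluchko and Zaporozhets [KZ, Theorem 1.1]. Their result on zeros of Gaussian fields is deduced from it by the Kac–Rice formula, and that deduction is unchanged.

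### Known proofs

**The original proof** [KZ] treats $k=d$ by induction on the dimension. It uses a Cauchy–Kubota formula for mixed volumes of projections, the behaviour of mixed volumes under linear maps, and the mean of the chi distribution. A second argument handles $k<d$.

**The zonoid proof** regards $\mathcal E_i/\sqrt{2\pi}$ as the expectation of the random segment $[0,\xi_i]$. As Mathis [M, §3] pointed out, the theorem then follows from Vitale's random determinant formula [V], in the form given by Molchanov and Wespi [MW, Theorem 2.1]. See also [S, Theorem 5.3.2] and [BBLM].

The substance of this second route is that mixed volume commutes with expectations of independent random segments. Vitale's argument uses two strong laws of large numbers, one of them for random sets. The shortest argument I know, recalled by Bolotin and Zaporozhets [BZ, §2.3], applies Fubini's theorem to

$$
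V(K_1,\dots,K_d)=\frac1d\int_{\mathbb S^{d-1}}h_{K_1}\,dS(K_2,\dots,K_d;\cdot),
$$

one argument at a time. This takes only a few lines once the mixed area measure $S$ and the representation above are available. Their standard construction, however, goes through polytopes, Hausdorff approximation and weak continuity of area measures [S, Chapters 4 and 5]. One must then also evaluate the mixed volume of segments and balls.

### What is new

The contribution is the proof. It is simpler in the following sense: it fits on a page **with no fact about mixed volumes other than their definition (1)**. It uses no integral geometry, area measures, random sets, polytopal approximation or induction, and it has no separate rectangular case.

We parametrize the Minkowski sum in (1) by gradients of the functions $\sqrt{1+x^\top\Sigma_ix}$. Their Hessians $H_i$ are averages of rank-one matrices with Gaussian weights. For $k=d$ the whole computation is

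$$
d!\,V(\mathcal E_1,\dots,\mathcal E_d)
=\int[\lambda]\det\Big(\sum_i\lambda_iH_i\Big)dx
=\mathbb E\int(\det M)^2e^{-|Mx|^2/2}\,dx
=(2\pi)^{d/2}\,\mathbb E|\det M|.
$$

Parametrizing Minkowski sums by gradient maps, as in Step 2 below, is a known device. See Gromov [G], Alesker–Dar–Milman [ADM], and, for a recent use with smoothed support functions, Narayanan [N, §6.4]. Jacobians that are sums of rank-one matrices also drive Barthe's proof of the Brascamp–Lieb inequalities [Ba]. To my knowledge, using identity (2) below to evaluate the resulting integral exactly, and so prove the theorem, is new. No result from the cited papers is used in the proof.

## 2. Proof of the theorem

Let $\xi_0$ be a standard Gaussian vector, and put $\Sigma_0=I$, $\mathcal E_0=B$ and $\lambda_0=1$. For $0\le i\le k$ define

$$
A_i=\Sigma_i^{1/2},\qquad f_i(x)=\sqrt{1+|A_ix|^2},\qquad H_i=\nabla^2f_i .
$$

**Step 1: the Hessians.** Let $\eta$ be a standard normal variable independent of the $\xi_i$, and set $\psi(t)=\sqrt{\pi/2}\;\mathbb E|t+\eta|$. Then

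$$
\psi'(t)=\sqrt{\pi/2}\;\mathbb E\operatorname{sign}(t+\eta)=\int_0^te^{-s^2/2}\,ds .
$$

The variable $\langle\xi_i,x\rangle+\eta$ is centered normal with standard deviation $f_i(x)$, so $f_i(x)=\mathbb E\,\psi(\langle\xi_i,x\rangle)$. Since $\psi'$ and $\psi''$ are bounded, we may differentiate twice under the expectation:

$$
H_i(x)=\mathbb E\big(w_i\,\xi_i\xi_i^\top\big),\qquad w_i=e^{-\langle\xi_i,x\rangle^2/2}. \tag{2}
$$

In particular, every $H_i$ is positive semidefinite and $H_0$ is positive definite.

**Step 2: the change of variables.** Fix $\lambda_1,\dots,\lambda_k\ge0$, and put $K=\sum_{i=0}^k\lambda_i\mathcal E_i$ and $f=\sum_{i=0}^k\lambda_if_i$. From $\nabla f_i(x)=A_i\big(A_ix/f_i(x)\big)$ and the Cauchy–Schwarz inequality,

$$
\nabla f_i(x)\in\mathcal E_i,\qquad\text{and}\qquad \langle p,x\rangle\le f_i(x)\ \text{ for all }p\in\mathcal E_i. \tag{3}
$$

If $p\in K$ and $0<t<1$, then $f(x)-t\langle p,x\rangle\ge(1-t)f(x)\ge(1-t)|x|$. The left side therefore attains its minimum, and at that point $\nabla f=tp$. Hence

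$$
tK\subset\nabla f(\mathbb R^d)\subset K\qquad\text{for all }0<t<1,
$$

so the image of $\nabla f$ has the same volume as $K$. Since $\nabla^2f$ is positive definite, $\nabla f$ is injective with positive Jacobian determinant. The change of variables formula gives

$$
\operatorname{Vol}(K)=\int_{\mathbb R^d}\det\Big(H_0(x)+\sum_{i=1}^k\lambda_iH_i(x)\Big)\,dx. \tag{4}
$$

**Step 3: the coefficient.** Apply $[\lambda]$ to (4). It passes under the integral because, by interpolation, a coefficient of a polynomial of degree at most $d$ is a fixed linear combination of its values on $\{0,\dots,d\}^k$.

The expression $[\lambda]\det(H_0+\sum_{i=1}^k\lambda_iX_i)$ is linear in each of the matrices $X_1,\dots,X_k$. By independence, the expectations in (2) can therefore be taken outside it. With (1), this yields

$$
(d)_k\,V(\mathcal E_1,\dots,\mathcal E_k,B,\dots,B)=\int_{\mathbb R^d}\mathbb E\,J(x)\,dx, \tag{5}
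$$

where $J(x)=[\lambda]\det\big(H_0(x)+M^\top\operatorname{diag}(\lambda_iw_i)\,M\big)$.

**Step 4: the integral.** Fix $M$. Choose orthonormal coordinates $x=(y,z)\in\mathbb R^k\times\mathbb R^{d-k}$ in which $M=(N\ \ 0)$ with $N$ square. Then $|\det N|=\sqrt{\det(MM^\top)}$ and $w_1\cdots w_k=e^{-|Ny|^2/2}$.

In the determinant defining $J$, the $\lambda_i$ now occur only in the upper left $k\times k$ block, through $N^\top\operatorname{diag}(\lambda_iw_i)N$. A term of degree $k$ must take $k$ entries from this matrix, and its remaining entries from the lower right block of $H_0$. Thus

$$
J(y,z)=(\det N)^2\,e^{-|Ny|^2/2}\,\det\nabla_z^2f_0(y,z)\ \ge 0 .
$$

The last factor is the Jacobian determinant of $z\mapsto z/\sqrt{1+|y|^2+|z|^2}$, a diffeomorphism of $\mathbb R^{d-k}$ onto its open unit ball. Its integral over $z$ is therefore $\kappa_{d-k}$. (For $k=d$ it is the empty determinant $1=\kappa_0$.) What remains is a Gaussian integral:

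$$
\int_{\mathbb R^d}J(x)\,dx=\kappa_{d-k}\int_{\mathbb R^k}(\det N)^2e^{-|Ny|^2/2}\,dy=\kappa_{d-k}(2\pi)^{k/2}\sqrt{\det(MM^\top)} .
$$

This also holds when $\det N=0$, since then $J=0$. Substituting into (5), by Tonelli's theorem, completes the proof. $\qquad\blacksquare$

## 3. A complement: arbitrary distributions

This section is not needed for the theorem. It shows that the same four steps also prove the general formula of [V, MW] on which the zonoid proof rests.

**Proposition.** *Let $\xi_1,\dots,\xi_k$ be any independent random vectors in $\mathbb R^d$ with $\mathbb E|\xi_i|<\infty$. Then the formula of the theorem holds with*

$$
\mathcal E_i=\Big\{p:\ \langle p,v\rangle\le\sqrt{\pi/2}\;\mathbb E|\langle\xi_i,v\rangle|\ \text{ for all }v\in\mathbb R^d\Big\}.
$$

*Proof.* Write $\xi_i=r_iu_i$ with $r_i=|\xi_i|$ and $|u_i|=1$, taking a fixed unit vector for $u_i$ when $\xi_i=0$. Keep $f_0$, and for $i\ge1$ put $f_i(x)=\mathbb E\big(r_i\,\psi(\langle u_i,x\rangle)\big)$. By dominated convergence $f_i$ is of class $C^2$, with positive semidefinite Hessian

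$$
H_i(x)=\mathbb E\big(r_i\,e^{-\langle u_i,x\rangle^2/2}\,u_iu_i^\top\big).
$$

The bound $|\psi'|\le\sqrt{\pi/2}$ gives the first part of (3). Jensen's inequality gives $\psi(t)\ge\sqrt{\pi/2}\,|t|$, and hence the second part. So Step 2 applies unchanged.

Steps 3 and 4 apply to the matrix $U$ with rows $u_i$, with an extra factor $r_1\cdots r_k$ in $J$. Since $r_1\cdots r_k\sqrt{\det(UU^\top)}=\sqrt{\det(MM^\top)}$, the formula follows. $\qquad\blacksquare$
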